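\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\init}{in}

\begin{document}

\title[A dimension-free Mumford lemma]{Small projective spaces for higher cohomology\\ and a dimension-free Mumford lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

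\begin{abstract}
Suppose that one column of the cohomology table of a coherent sheaf has higher cohomology of total dimension at most $t$, and that the preceding column vanishes above row $s$. We show that, from the latter column on, the sheaf has the same higher cohomology as a sheaf on a projective space of dimension bounded in terms of $s$ and $t$. Its regularity is therefore bounded by an explicit function of $s$ and $t$, with no hypothesis on global sections, rank or dimension. We also determine which finite sets of entries bound the whole table uniformly in the dimension. The proofs use Gr\"obner bases over the exterior algebra and the Beilinson monad.
\end{abstract}

\maketitle

\section{Introduction}

Mumford's lemma \cite{mumford} says that once the higher cohomology of a sheaf vanishes in one column of its cohomology table, it vanishes in all later columns. Like Stillman's conjecture \cite{ah}, this statement does not involve the number of variables. If the higher cohomology in a column is only small, one can ask how soon it must disappear. The known answers either depend on the dimension, or apply only to sheaves with small support. In this paper we give an answer that has neither restriction.

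\subsection{The work of Brodmann et al.\ and of Erman--Sam--Snowden}

Let $\cE$ be a coherent sheaf on $\bP^n$ over a field $\bk$, and put $\gamma_{i,d}(\cE)=\dim_\bk \rH^i(\cE(d))$. In the {\bf cohomology table} of $\cE$, the entry in position $(i,k)$, meaning row $i$ and column $k$, is $\gamma_{i,k-i}(\cE)$. We say that a column has {\bf height} at most $s$ if it vanishes in all rows $i>s$. Thus $\cE$ is $r$-regular when column $r$ has height at most $0$.

When the dimension of the support is fixed, much is known. Brodmann, Matteotti and Minh \cite{bmm} bound the regularity by the higher cohomology in one column, through a formula that is doubly exponential in the dimension. For the whole table there is a complete criterion. An {\bf $m$-quasi-diagonal} is a set of positions $(0,k_0),\dots,(m,k_m)$ with $k_0\ge k_1\ge\dots\ge k_m$.

\begin{theorem}[Brodmann--Jahangiri--Linh \cite{bjl}]\label{thm:bjl}
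Consider sheaves whose support has dimension at most $m$. Bounds on the entries in a set $\Sigma$ of positions always leave finitely many cohomology tables if and only if $\Sigma$ contains an $m$-quasi-diagonal.
\end{theorem}

Erman, Sam and Snowden found a finiteness theorem in which the dimension is not fixed.

\begin{theorem}[Erman--Sam--Snowden \cite{ess}]\label{thm:ess}
Fix two column vectors. The sheaves on projective spaces having these as columns $0$ and $1$ are pushforwards from linear subspaces of bounded dimension. They have finitely many cohomology tables, and in particular bounded regularity.
\end{theorem}

Their proof rests on Draisma's noetherianity theorem \cite{draisma}, and they ask for an elementary one. The hypothesis of Theorem~\ref{thm:ess} is restrictive, as its conclusion shows. Once $n$ is large, no nonzero vector bundle or ideal sheaf on $\bP^n$ satisfies it, not even $\cO_{\bP^n}$. So the theorem does not contain Mumford's lemma.

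\subsection{Main results}

We make no assumption on $\rH^0$, and we retain from column $0$ only its height. For integers $s,t\ge1$ put
\[
N(s,t)=(s+1)(s+t)^{2^s}.
\]
The sheaf itself can now have large support. Its higher cohomology, however, still comes from a small projective space.

\begin{theorem}\label{mainthm}
Let $\cE$ be a coherent sheaf on $\bP^n$, for any $n$. Suppose that
\[
\rH^i(\cE(-i))=0\ \text{ for } i>s,\qquad\text{and}\qquad \sum_{i\ge1}\dim\rH^i(\cE(1-i))\le t .
\]
Then there are $n_0<N(s,t)$ and a coherent sheaf $\cE_0$ on $\bP^{n_0}$ such that
\[
\dim\rH^i(\cE(d))=\dim\rH^i(\cE_0(d))\qquad\text{for all $i\ge1$ and $d\ge-i$.}
\]
\end{theorem}

From this we deduce the dimension-free form of Mumford's lemma.

\begin{corollary}\label{cor:reg}
A sheaf $\cE$ as in Theorem~\ref{mainthm} is $2t\,N(s,t)^{s+1}$-regular. Given $s$ and $t$, there are finitely many possibilities for the part of its table lying in rows $\ge1$ and columns $\ge1$.
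\end{corollary}

For fixed $s$ the bound is polynomial in $t$. The hypotheses allow vector bundles on projective spaces of any dimension (Example~\ref{ex:bundles}). The hypothesis on the height cannot be dropped, even for $t=1$ (Example~\ref{ex:tango}).

If we also bound $\rH^0$, we obtain a stronger form of Theorem~\ref{thm:ess}, in which two integers replace the two columns. Its proof does not use Draisma's theorem.

\begin{corollary}\label{cor:tables}
Fix $s,t\ge0$. The sheaves for which column $0$ has height at most $s$, and column $1$ has sum at most $t$, are pushforwards from linear subspaces of bounded dimension. They have finitely many cohomology tables.
\end{corollary}

Finally, we prove the dimension-free counterpart of Theorem~\ref{thm:bjl}.

\begin{theorem}\label{thm:class}
Fix $s\ge0$ and a finite set $\Sigma$ of positions. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] For every $t$, only finitely many tables occur for sheaves on projective spaces whose column $0$ has height at most $s$ and whose entries in $\Sigma$ are at most $t$.
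\item[\rm(b)] The set $\Sigma$ contains an $s$-quasi-diagonal lying in columns $\ge1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Finite pushforward preserves cohomology. Hence the bounds on regularity and on tables hold, with the same constants, on every projective scheme with an ample and globally generated line bundle.
\end{remark}

\subsection{Overview of proof}

As in \cite{ess}, we view the right half of the cohomology table as the Betti table of a module $M$ over an exterior algebra. The higher cohomology forms the top rows of this Betti table. The height of column $0$ bounds the degrees of the generators of $M$ from below, and $t$ bounds the number of relations of low degree. Neither the number of generators nor the total number of relations is bounded.

McCullough \cite{mccullough} showed that Stillman uniformity fails over exterior algebras. We show that it holds for the top rows (Theorem~\ref{thm:exterior}). These rows depend only on the low degree part of $M$, which is governed by the low degree part of a Gr\"obner basis for the $t$ relations. The size of that part is bounded independently of the number of variables and of the number of generators. This way of counting steps in Buchberger's algorithm was used over polynomial rings by Caviglia and De Stefani \cite{cds}. We set to zero all variables that do not occur in the leading terms, truncate the module, and return to sheaves. This gives Theorem~\ref{mainthm}.

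It remains to bound the regularity of $\cE_0$. The bound of \cite{bmm} would give finiteness. To get a polynomial bound we use the Beilinson monad instead (Proposition~\ref{prop:onecolumn}).

\subsection{Open questions}

We do not determine the optimal bound in Corollary~\ref{cor:reg}. It is at least $t+1$, because of $\cO_{\bP^1}(-t-1)$, and it must grow with $s$ by Example~\ref{ex:tango}. We do not know whether the exponent of $t$ must grow with $s$. Nor can we remove the heights altogether: do the sums of three consecutive columns bound the table? Finally, our results do not answer the question in \cite{ess} of how Stillman uniformity interacts with Boij--S\"oderberg duality.

\subsection{Outline}

Section~\ref{sec:background} recalls Tate resolutions and the Beilinson monad. In \S\ref{sec:exterior} we prove the uniformity theorem over the exterior algebra, and in \S\ref{sec:onecolumn} we bound regularity on a fixed projective space. The results stated above are proved in \S\ref{sec:proof}.

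\section{Background}\label{sec:background}

The field $\bk$ is arbitrary.

\subsection{Modules over the exterior algebra}

Let $\Lambda$ be the exterior algebra on $e_0,\dots,e_n$, with maximal ideal $\fm$. We give the variables degree $1$, which is opposite to the convention of \cite{efs,ess}. All $\Lambda$-modules are graded and finitely generated, and $\beta_{k,d}(M)=\dim\Tor_k^\Lambda(M,\bk)_d$.

\begin{lemma}\label{lem:local}
If $M_{d-k}=0$, then $\beta_{k,d}(M)=0$. A homomorphism that is bijective in degrees $\le a$ induces an isomorphism on $\Tor_k^\Lambda(-,\bk)_d$ whenever $d\le k+a-1$.
\end{lemma}

\begin{proof}
The minimal resolution of $\bk$ is linear; say its $k$th term is $\Gamma_k\otimes\Lambda(-k)$. Then $\Tor_k^\Lambda(M,\bk)_d$ is the homology of
\[
\Gamma_{k+1}\otimes M_{d-k-1}\to\Gamma_k\otimes M_{d-k}\to\Gamma_{k-1}\otimes M_{d-k+1}.\qedhere
\]
\end{proof}

\subsection{Tate resolutions}

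Let $\cE$ be a coherent sheaf on $\bP^n$. Its Tate resolution $\bT(\cE)$ is a doubly infinite, minimal, exact complex of free $\Lambda$-modules. The space of generators of $\bT(\cE)^k$ is $\bigoplus_i\rH^i(\cE(k-i))$ \cite[Theorem~4.1]{efs}. Since $\Lambda$ is self-injective, the dual of $\bT(\cE)^{\ge0}$ is the minimal free resolution of a module $M(\cE)$. We normalize the grading so that
\begin{equation}\label{eq:betti}
\beta_{k,d}(M(\cE))=\gamma_{k-d,d}(\cE)\qquad\text{for all }k\ge0.
\end{equation}
Thus the higher cohomology in columns $\ge0$ consists of the Betti numbers with $d<k$. In a minimal resolution, the lowest degree of a generator increases at each step. So if one column has height at most $s$, then so do all later columns.

We need the following converse; compare \cite[\S3.1]{ess}.

\begin{lemma}\label{lem:converse}
Let $M$ be a $\Lambda$-module without free summands. Suppose that for $k\gg0$ we have $\beta_{k,d}(M)=0$ unless $d=k$. Then $M\cong M(\cE)$ for a coherent sheaf $\cE$ on $\bP^n$.
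\end{lemma}

\begin{proof}
Dualizing the minimal resolution of $M$ gives an exact sequence $0\to M^*\to G^0\to G^1\to\cdots$. For large $k_0$ the complex $G^{\ge k_0}$ is linear. By \cite[Proposition~2.1]{efs} it is the BGG complex of a graded module $P$ over the coordinate ring of $\bP^n$. By \cite[Proposition~2.3]{efs}, its exactness implies that $P$ has no minimal generators in degrees $>k_0$, so $P$ is finitely generated. Let $\cE$ be the associated sheaf. By the construction of the Tate resolution, $\bT(\cE)$ agrees with $G$ in high cohomological degrees.

Since $M^*$ has no free summand, it lies in $\fm G^0$. Splicing $G$ with the minimal free resolution of $M^*$ therefore gives a minimal exact complex. Such a complex is determined by any right-hand tail, so it is $\bT(\cE)$.
\end{proof}

\subsection{The Beilinson monad}\label{ss:monad}

By \cite[Theorem~6.1]{efs}, the Tate resolution gives a bounded complex $\cB$ with terms
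\[
\cB^k=\bigoplus_i\rH^i(\cE(k-i))\otimes\Omega^{i-k}(i-k).
\]
Its only homology is $\cE$, in degree $0$. It is minimal, in the sense that its components $\Omega^p(p)\to\Omega^p(p)$ vanish.

We use Bott's formula for the cohomology of $\Omega^p(d)$. In particular, $\Omega^p(p)$ is $1$-regular and has no sections for $p\ge1$. Its dual is $0$-regular and has $\binom{n+1}{p}$ independent sections.

\section{Uniformity for the top rows of a Betti table}\label{sec:exterior}

\subsection{Gr\"obner bases in low degree}

Let $F$ be a free $\Lambda$-module with a homogeneous basis. Its monomials are the elements $e_Af$, where $f$ is a basis element and $e_A$ is the product of a set $A$ of variables. Choose a monomial order on the free module with the same basis over the \emph{commutative} polynomial ring in the $e_i$, and use it to order the monomials of $F$. If $e_B\init(u)\neq0$, then $\init(e_Bu)=\pm e_B\init(u)$. So the leading monomials of a submodule $U$ span a submodule $\init(U)$, and the remaining monomials form a basis of $F/U$. See \cite{ahh} for Gr\"obner bases over $\Lambda$.

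\begin{lemma}\label{lem:grobner}
Let $s,t\ge1$. Suppose that $F$ is generated in degrees $\ge-s$, and that $U\subseteq\fm F$ is generated by at most $t$ homogeneous elements. Then the minimal generators of $\init(U)$ of degree $\le1$ involve at most $N(s,t)$ variables in total.
\end{lemma}

\begin{proof}
Choose homogeneous elements of $U$, with leading coefficient $1$, whose leading monomials are the minimal generators of $\init(U)$. Let $G_d$ be the set of those of degree $\le d$, and put $g_d=|G_d|$. Since $U$ vanishes in degrees $<1-s$, we have $g_{1-s}\le t$.

Fix $d$ with $1-s\le d\le0$. Let $Q$ be the free module on symbols $\epsilon_g$ for $g\in G_d$. Define $\pi,\pi_0\colon Q\to F$ by $\pi(\epsilon_g)=g$ and $\pi_0(\epsilon_g)=\init(g)$. The \emph{weight} of $e_B\epsilon_g$ is the commutative product of $e_B$ and $\init(g)$, in which variables may repeat. The kernel of $\pi_0$ is generated by the following \emph{standard syzygies}, each homogeneous for the weight:
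\begin{itemize}
\item $e_i\epsilon_g$, where $e_i$ occurs in $\init(g)$;
\item $e_{A'\setminus A}\,\epsilon_g\pm e_{A\setminus A'}\,\epsilon_{g'}$, where $g\ne g'$, $\init(g)=e_Af$ and $\init(g')=e_{A'}f$.
\end{itemize}
A monomial of degree $\le0$ involves at most $s$ variables. So there are at most $sg_d+\binom{g_d}{2}$ standard syzygies. Let $c_{d+1}$ be the number of those of degree $d+1$.

Let $\sigma$ be a standard syzygy of degree $\le d$. All monomials of $\pi(\sigma)\in U$ are smaller than the weight of $\sigma$. Division by $G_d$ gives $\tau\in Q$, with all terms of weight smaller than that of $\sigma$, such that $\sigma-\tau\in\ker\pi$. If $e_B\sigma\ne0$, then $e_B\sigma$ is the top-weight part of $e_B(\sigma-\tau)$. Thus the associated graded space of $\ker\pi$, for the weight filtration, contains the submodule generated by the standard syzygies of degree $\le d$. It follows that
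\[
\dim(\ker\pi)_{d+1}\ge\dim(\ker\pi_0)_{d+1}-c_{d+1},
\]
and so $\dim\pi(Q)_{d+1}\le\dim\pi_0(Q)_{d+1}+c_{d+1}$.

Let $t_{d+1}$ be the number of given generators of $U$ of degree $d+1$. Together with $\pi(Q)_{d+1}$, they span $U_{d+1}$. Therefore
\[
g_{d+1}-g_d=\dim U_{d+1}-\dim\pi_0(Q)_{d+1}\le t_{d+1}+c_{d+1}.
\]
The syzygies counted by $c_{2-s},\dots,c_{d+1}$ are distinct standard syzygies of $G_d$. Summing over the degrees gives
\[
g_{d+1}\le t+sg_d+\binom{g_d}{2}.
\]
If $g_d\le x$ with $x\ge t$, then the right side is at most $x^2+sx\le(x+s)^2-s$. Starting from $g_{1-s}\le t$ and repeating $s$ times, we get $g_1\le(s+t)^{2^s}-s$. Finally, a monomial of degree $\le1$ involves at most $s+1$ variables.
\end{proof}

\subsection{Removing variables}

For a set $I$ of variables, let $\Lambda_I$ be the quotient of $\Lambda$ by the variables outside $I$.

\begin{theorem}\label{thm:exterior}
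Let $s,t\ge1$. Let $M$ be a $\Lambda$-module generated in degrees $\ge-s$, with $\sum_{d\le0}\beta_{1,d}(M)\le t$. There is a set $I_0$ of at most $N(s,t)$ variables such that, for every $I\supseteq I_0$,
\[
\beta^{\Lambda}_{k,d}(M)=\beta^{\Lambda_I}_{k,d}(M\otimes_\Lambda\Lambda_I)\qquad\text{whenever }d<k.
\]
\end{theorem}

\begin{proof}
Let $F\to M$ be a minimal free cover, and let $U\subseteq\fm F$ be generated by the minimal relations of degree $\le0$. The map $F/U\to M$ is bijective in degrees $\le0$, and remains so after tensoring with $\Lambda_I$. By Lemma~\ref{lem:local} we may assume that $M=F/U$. Let $I_0$ be the set of variables given by Lemma~\ref{lem:grobner}. Let $I\supseteq I_0$, and let $\Lambda'\subseteq\Lambda$ be the subalgebra generated by the variables outside $I$.

A monomial $e_Af$ of degree $\le1$ lies in $\init(U)$ if and only if $e_{A\cap I}f$ does. Let $W$ be the span of the monomials of degree $\le1$ that involve only variables in $I$ and do not lie in $\init(U)$. Then multiplication $\Lambda'\otimes W\to M$ is bijective in degrees $\le1$. Applying Lemma~\ref{lem:local} over $\Lambda'$, we find that
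\[
\Tor_q^\Lambda(M,\Lambda_I)_d=\Tor_q^{\Lambda'}(M,\bk)_d=0\qquad\text{for $q\ge1$ and $d\le q$.}
\]
Now consider the change of rings spectral sequence
\[
E^2_{p,q}=\Tor_p^{\Lambda_I}\bigl(\Tor_q^\Lambda(M,\Lambda_I),\bk\bigr)\ \Longrightarrow\ \Tor^\Lambda_{p+q}(M,\bk).
\]
For $q\ge1$, the term $E^2_{p,q}$ lives in internal degrees $\ge p+q+1$. So in an internal degree $d<k$, all terms with $q\ge1$ and $p+q\ge k-1$ vanish. These include the targets of all differentials leaving $E_{k,0}$. Hence $(E^2_{k,0})_d\cong\Tor_k^\Lambda(M,\bk)_d$, as required.
\end{proof}

We record what this says about the growth of a cohomology table.

\begin{corollary}\label{cor:growth}
Suppose that column $0$ of $\cE$ has height at most $s$. Fix $0\le j\le s$, and let $a_k$ be the sum of the entries of column $k$ in rows $\ge j$. If $a_1\le t$, with $t\ge1$, then
\[
a_k\le2^{(k-1)N(s+1,t)}\,t\qquad\text{for all }k\ge1.
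\]
\end{corollary}

\begin{proof}
Let $M$ be $M(\cE)$ with all degrees increased by $j-1$. It is generated in degrees $\ge-(s+1)$, and $a_k=\sum_{d<k}\beta_{k,d}(M)$ by \eqref{eq:betti}. By Theorem~\ref{thm:exterior}, we may compute $a_k$ from a minimal resolution $F_\bullet$ over an exterior algebra on at most $N(s+1,t)$ variables. The $a_{k+1}$ generators of $F_{k+1}$ of degree $\le k$ have linearly independent images in $F_k$. These images lie in the summand generated in degrees $<k$, which has rank $a_k$. Thus $a_{k+1}\le2^{N(s+1,t)}a_k$.
\end{proof}

\section{One column on a fixed projective space}\label{sec:onecolumn}

\subsection{A regularity bound}

\begin{proposition}\label{prop:onecolumn}
Let $\cE$ be a coherent sheaf on $\bP^n$, and put $B=\sum_{i\ge1}\binom{n+1}{i}\gamma_{i,-i}(\cE)$. Then $\cE$ is $2nB$-regular.
\end{proposition}

\begin{proof}
If $B=0$, then $\cE$ is $0$-regular by definition. So assume that $B\ge1$, and hence $n\ge1$.

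Write $\cB^0=(\rH^0(\cE)\otimes\cO)\oplus\cB'$ in the monad of \S\ref{ss:monad}. The first summand maps to zero in $\cB^1$, by minimality and because $\Omega^p(p)$ has no sections for $p\ge1$. Let $\cK$ be the kernel of $\cB'\to\cB^1$. We have exact sequences
\begin{gather*}
\cdots\to\cB^{-2}\to\cB^{-1}\to(\rH^0(\cE)\otimes\cO)\oplus\cK\to\cE\to0,\\
0\to\cK\to\cB'\to\cB^1\to\cB^2\to\cdots.
\end{gather*}
Each $\cB^k$ is $1$-regular. By the first sequence, it suffices to prove that $\cK$ is $2nB$-regular.

The second sequence shows that $\cK$ is a vector bundle, and its dual resolves $\cK^*$ by $0$-regular bundles. So both $\cK^*$ and the kernel of $(\cB')^*\to\cK^*$ are $0$-regular. In particular $b=\dim\rH^0(\cK^*)$ is at most $\dim\rH^0((\cB')^*)=B$. The kernel of the evaluation map $\cO^b\to\cK^*$ is $1$-regular, so it is a quotient of some $\cO(-1)^a$. Dualizing, we obtain an exact sequence
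\[
0\to\cK\to\cO^b\xrightarrow{\ \phi\ }\cO(1)^a,
\]
where $\phi$ has constant rank $e\le B$. If $e=0$, then $\cK$ is trivial and we are done. Assume that $e\ge1$.

Let $\delta$ be a nonzero $e\times e$ minor of $\phi$. The adjugate of the corresponding submatrix, extended by zero, is a map $\psi\colon\cO(1)^a\to\cO(e)^b$. We have $\phi\psi\phi=\delta\phi$, since $\phi$ has rank $e$. So $\delta-\psi\phi$ maps $\cO^b$ into $\cK(e)$, and it restricts to $\delta$ on $\cK$. Thus $\delta\colon\cK\to\cK(e)$ factors through $\cO^b$. It follows that
\[
\delta\colon\rH^i(\cK(d-e))\to\rH^i(\cK(d))\quad\text{is zero for $i\ge1$ and $d\ge e$.}
\]

These minors have no common zero, so their Koszul complex is exact. Tensor it with $\cK(d)$ and break it into short exact sequences. For $i\ge1$ and $d\ge e$, we see that $\rH^i(\cK(d))=0$ provided that
\[
\rH^{i+j}\bigl(\cK(d-(j+1)e)\bigr)=0\qquad\text{for all }j\ge1.
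\]
Since $j+1\le2j$, descending induction on $i$ gives $\rH^i(\cK(d))=0$ for $1\le i\le n$ and $d\ge(2n-2i+1)e$. Hence $\cK$ is $((2n-1)e+1)$-regular, and $(2n-1)e+1\le2nB$.
\end{proof}

\subsection{Examples}

The first example satisfies the hypotheses of Theorem~\ref{mainthm}, although neither of its two columns is bounded.

\begin{example}\label{ex:bundles}
Let $2\le a\le n+1$. Any $a$ independent sections of $T_{\bP^n}(-1)$ have no common zero, so they define a surjection $\Omega^1(1)^a\to\cO$. Its kernel $\cE$ is a vector bundle of rank $an-1$. The only nonzero entry in column $0$ is $\gamma_{1,-1}=a$, and the only higher cohomology in column $1$ is $\gamma_{1,0}=1$. So Theorem~\ref{mainthm} applies with $s=t=1$, for all $a$ and $n$.
\end{example}

The second example shows that one column alone does not bound the regularity uniformly in $n$. It uses the dual of Tango's bundle \cite{tango}; the count below is the one behind the sharpness of the vanishing theorem for Koszul modules \cite{afprw}.

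\begin{example}\label{ex:tango}
Let $\bk$ be algebraically closed and $n\ge3$. The sections of $\Omega^2(2)^*$ are the elements of $\bigwedge^2\bk^{n+1}$, and only decomposable elements have a zero. The decomposable elements form a cone of dimension $2n-1$. A general subspace of dimension $a=\binom{n+1}{2}-(2n-1)=\binom{n-1}{2}$ meets this cone only at the origin, and so gives an exact sequence
\[
0\to\cK\to\Omega^2(2)\to\cO^a\to0.
\]
Column $0$ of $\cK$ is $(0,0,1,0,\dots)$. For $0\le d<n-2$, Bott's formula gives
\[
\dim\rH^0(\Omega^2(d+2))=\frac{d\,n(n-1)}{2(d+2)}\binom{n+d}{d}<a\binom{n+d}{d}.
\]
Hence $\rH^1(\cK(n-3))\ne0$. So column $1$ of $\cK(-1)$ has sum $1$, while $\cK(-1)$ has regularity at least $n$.
\end{example}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Put $N=N(s,t)$. If $n<N$, take $\cE_0=\cE$. So assume that $n\ge N$. By \eqref{eq:betti}, the module $M=M(\cE)$ satisfies the hypotheses of Theorem~\ref{thm:exterior}. Choose $I\supseteq I_0$ with $|I|=N$, and let $M_0$ be the quotient of $M\otimes_\Lambda\Lambda_I$ by its part of degree $\ge1$. By Theorem~\ref{thm:exterior} and Lemma~\ref{lem:local},
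\[
\beta^{\Lambda_I}_{k,d}(M_0)=
\begin{cases}
\gamma_{k-d,d}(\cE)&\text{if }d<k,\\
0&\text{if }d>k.
\end{cases}
\]
By Serre vanishing, for $k\gg0$ these numbers vanish unless $d=k$. Moreover $M_0$ lives in degrees $-s,\dots,0$ and $N>s$, so $M_0$ has no free summand. Lemma~\ref{lem:converse} gives a sheaf $\cE_0$ on $\bP^{N-1}$ with $M(\cE_0)\cong M_0$. Applying \eqref{eq:betti} to $\cE_0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reg}]
Let $\cE_0$ be as in Theorem~\ref{mainthm}. Column $0$ of $\cE_0(1)$ has height at most $s$, and its higher cohomology has total dimension at most $t$. So Proposition~\ref{prop:onecolumn} applies to $\cE_0(1)$ with $B\le tN^s$ and $n_0\le N-1$. Therefore $\cE_0$ is $r$-regular for $r=2tN^{s+1}\ge 2(N-1)tN^s+1$. The sheaves $\cE$ and $\cE_0$ have the same higher cohomology in column $r$, so $\cE$ is $r$-regular.

The higher cohomology of $\cE$ in columns $\ge1$ is thus confined to rows $\le s$ and columns $<r$. These entries are bounded by Corollary~\ref{cor:growth} with $j=1$.
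\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tables}]
We may assume that $s,t\ge1$. Let $\cE$ be such a sheaf, and let $r$ be the bound of Corollary~\ref{cor:reg}. By Corollary~\ref{cor:growth} with $j=0$, the numbers $h=\gamma_{0,r}(\cE)$ and $h'=\gamma_{0,r+1}(\cE)$ are bounded in terms of $s$ and $t$.

The linear forms that annihilate $\rH^0(\cE(r))$ form a subspace of codimension at most $hh'$. They annihilate $\cE$, because $\cE(r)$ is globally generated. So $\cE$ is the pushforward of a sheaf on a linear subspace of dimension less than $hh'$. In particular the dimension of its support is bounded. Since all of column $1$ is bounded, Theorem~\ref{thm:bjl} shows that finitely many tables occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Assume (b), and let $(i,k_i)\in\Sigma$ with $k_0\ge\dots\ge k_s\ge1$. Consider the sheaves in (a). All their columns $\ge0$ have height at most $s$. We show by descending induction on $j$ that the entries of column $k_j$ in rows $\ge j$ are bounded in terms of $s$, $t$ and $\Sigma$. For $j=s$ this is given. Suppose that it holds for some $j\ge1$. Corollary~\ref{cor:growth}, applied to $\cE(k_j-1)$, bounds the entries of column $k_{j-1}$ in rows $\ge j$. The entry in row $j-1$ of that column is at most $t$, which completes the step. For $j=0$ we obtain a bound on the sum of column $k_0$. Corollary~\ref{cor:tables}, applied to $\cE(k_0-1)$, now gives (a).

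Conversely, suppose that (b) fails. We first find a descending path that avoids $\Sigma$ in columns $\ge1$. Put $k_{s+1}=1$. For $i=s,s-1,\dots$, let $k_i$ be the least $k\ge k_{i+1}$ with $(i,k)\in\Sigma$. Since (b) fails, we reach some $p\ge0$ for which there is no such $k$; put $k_p=\infty$ and stop. Choose $K>k_{p+1}$ larger than every column that meets $\Sigma$. Define
\[
\rho(k)=
\begin{cases}
s&\text{if }k=0,\\
i&\text{if }k_{i+1}\le k<\min(k_i,K)\text{ with }p\le i\le s,\\
0&\text{if }k\ge K.
\end{cases}
\]
Then $\rho$ is non-increasing, and $(\rho(k),k)\notin\Sigma$ for all $k\ge1$.

The integers $d_k=k-\rho(k)$ increase strictly, with $d_0=-s$ and $d_k=k$ for $k\ge K$. So they omit exactly $s$ integers $z_1,\dots,z_s$ greater than $-s$. Exactly $\rho(k)$ of these are greater than $d_k$. We use Segre products, as in \cite{bjl,es}. Let $\cE_m$ be the pushforward, under the Segre embedding, of the line bundle
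\[
\cO(-z_1-1,\dots,-z_s-1,\,s)\quad\text{on}\quad(\bP^1)^s\times\bP^m .
\]
By the K\"unneth formula, the nonzero entries of its table are the following:
\begin{itemize}
\item for each $k\ge0$, the entry in position $(\rho(k),k)$, which is $\binom{m+s+d_k}{m}\prod_i|d_k-z_i|$;
\item entries in row $s+m$ and negative columns.
\end{itemize}
So column $0$ has height at most $s$. For large $m$, the only entry in $\Sigma$ that can be nonzero is the one in position $(s,0)$. It equals $\prod_i(z_i+s)$, which does not depend on $m$. The tables of the $\cE_m$ are pairwise distinct, so (a) fails.
\end{proof}

\begin{thebibliography}{AFPRW}

\bibitem[AH]{ah} T.~Ananyan and M.~Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. \textbf{33} (2020).

\bibitem[AFPRW]{afprw} M.~Aprodu, G.~Farkas, \c{S}.~Papadima, C.~Raicu and J.~Weyman, \emph{Topological invariants of groups and Koszul modules}, arXiv:1806.01702.

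\bibitem[AHH]{ahh} A.~Aramova, J.~Herzog and T.~Hibi, \emph{Gotzmann theorems for exterior algebras and combinatorics}, J. Algebra \textbf{191} (1997).

\bibitem[BJL]{bjl} M.~Brodmann, M.~Jahangiri and C.~H.~Linh, \emph{Boundedness of cohomology}, J. Algebra \textbf{323} (2010), arXiv:0905.2471.

\bibitem[BMM]{bmm} M.~Brodmann, C.~Matteotti and N.~D.~Minh, \emph{Bounds for cohomological Hilbert functions of projective schemes over Artinian rings}, Vietnam J. Math. \textbf{28} (2000).

\bibitem[CDS]{cds} G.~Caviglia and A.~De Stefani, \emph{Uniform bounds on projective dimension and Castelnuovo--Mumford regularity}, arXiv:2409.12787.

\bibitem[Dr]{draisma} J.~Draisma, \emph{Topological noetherianity of polynomial functors}, J. Amer. Math. Soc. \textbf{32} (2019).

\bibitem[EFS]{efs} D.~Eisenbud, G.~Fl{\o}ystad and F.-O.~Schreyer, \emph{Sheaf cohomology and free resolutions over exterior algebras}, Trans. Amer. Math. Soc. \textbf{355} (2003).

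\bibitem[ES]{es} D.~Eisenbud and F.-O.~Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009).

\bibitem[ESS]{ess} D.~Erman, S.~V~Sam and A.~Snowden, \emph{Small projective spaces and Stillman uniformity for sheaves}, arXiv:1906.10870.

\bibitem[Mc]{mccullough} J.~McCullough, \emph{Stillman's question for exterior algebras and Herzog's conjecture on Betti numbers of syzygy modules}, J. Pure Appl. Algebra \textbf{223} (2019).

\bibitem[Mu]{mumford} D.~Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of Math. Stud. \textbf{59}, Princeton University Press, 1966.

\bibitem[Ta]{tango} H.~Tango, \emph{An example of indecomposable vector bundle of rank $n-1$ on $\bP^n$}, J. Math. Kyoto Univ. \textbf{16} (1976).

\end{thebibliography}

\end{document}
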